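\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}
\declaretheorem{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The $L_p$-Rogers--Shephard inequality for $L_p$-zonoids]
{The sharp $L_p$-Rogers--Shephard inequality for $L_p$-zonoids and projections of unconditional bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $|Z\oplus_p-Z|\le 2^n|Z|$ for every asymmetric $L_p$-zonoid $Z\subset\R^n$ and every $1<p<\infty$, and we find all cases of equality. This settles a conjecture of Fradelizi, Manui, Meyer and Ndiaye, who proved the case $p=2$, and their companion conjecture on projections of $\ell_q$-balls. The proof expresses both volumes as expectations involving one and the same random convex set. We then consider their conjectured extension to $n$-dimensional projections of unconditional bodies in $\R^m$. We show that it fails exactly when $2\le n\le m-2$, that the best constant is $16/3$ for $n=2$ and exceeds $3.57^n$ for large $n$, and that the constant $2^n$ is nevertheless correct on average for every unconditional body.
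\end{abstract}

\maketitle

\section{Introduction}

\subsection{\texorpdfstring{$L_p$}{Lp}-Rogers--Shephard inequalities}
Let $K\subset\R^n$ be a convex body containing the origin, with volume $|K|$ and support function $h_K$. Two theorems of Rogers and Shephard \cite{RS-57,RS-58} state that
\begin{equation}\label{eq:RS}
|K-K|\le\binom{2n}{n}|K|\qquad\text{and}\qquad|\conv(K,-K)|\le2^n|K|.
\end{equation}
The sets on the left are the cases $p=1$ and $p=\infty$ of $K\oplus_p-K$, where Firey's $L_p$-sum is given by $h_{K\oplus_pL}^p=h_K^p+h_L^p$. Throughout, $q$ denotes the H\"older conjugate of $p$. Kotrbat\'y and Mouamine \cite{KM} recently obtained the sharp inequality for the intermediate exponents,
\begin{equation}\label{eq:KM}
|K\oplus_p-K|\le\sum_{i=0}^n\binom ni^2\binom{n/q}{i/q}^{-1}|K|,
\end{equation}
together with its analogue for bodies with a center of symmetry. Up to polynomial factors, the constant in \eqref{eq:KM} is $2^{(1+1/p)n}$. Fradelizi, Manui, Meyer and Ndiaye \cite{FMMN} predicted that it drops to $2^n$ for bodies that are themselves $L_p$-sums of segments. They made three conjectures in this direction, which we number as they do. We prove the first two and disprove the third.

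\subsection{Asymmetric \texorpdfstring{$L_p$}{Lp}-zonoids}
A compact convex set $Z\subset\R^n$ is an asymmetric $L_p$-zonoid if
\begin{equation}\label{eq:zonoid}
h_Z(y)=\Big(\int_{\s^{n-1}}\langle y,u\rangle_+^p\,d\mu(u)\Big)^{1/p}
\end{equation}
for some finite Borel measure $\mu$, called a generating measure of $Z$. Here $a_+=\max(a,0)$. The basic example is the positive part of the $\ell_q$-ball, $B_q^n\cap\R^n_+=[0,e_1]\oplus_p\dots\oplus_p[0,e_n]$.

\begin{conj}[\cite{FMMN}]\label{conj:zonoid}
Every asymmetric $L_p$-zonoid $Z\subset\R^n$ satisfies $|Z\oplus_p-Z|\le2^n|Z|$. For $p>1$, the full-dimensional extremizers are the nonsingular linear images of $B_q^n\cap\R^n_+$.
\end{conj}

For $p=1$ this is an identity, and for $p=\infty$ it is the second inequality in \eqref{eq:RS}. The conjecture was proved in \cite{FMMN} for $p=2$. For other exponents it was proved there for $n=1$, for sums of at most $n+1$ segments $[0,v_i]$, and for small perturbations of an extremizer. Our main result covers all exponents and allows a weight on the reflected body.

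\begin{restatable}{theorem}{MainThm}\label{thm:main}
Let $1<p<\infty$ and $t>0$. Every asymmetric $L_p$-zonoid $Z\subset\R^n$ satisfies
\[
|Z\oplus_p-tZ|\le(1+t)^n|Z|.
\]
Equality holds if and only if $Z$ lies in a hyperplane or is a nonsingular linear image of $B_q^n\cap\R^n_+$. In the latter case, the support of every generating measure of $Z$ has exactly $n$ points.
\end{restatable}

The second conjecture concerns the orthogonal projection $P_E$ onto a subspace $E$.

\begin{conj}[\cite{FMMN}]\label{conj:ball}
Every $n$-dimensional subspace $E\subset\R^m$ satisfies $|P_EB_q^m|\le2^n|P_E(B_q^m\cap\R^m_+)|$. Equality holds exactly when $E$ is spanned by $n$ vectors of $\R^m_+$ with pairwise disjoint supports.
\end{conj}

\begin{restatable}{theorem}{BallThm}\label{thm:ball}
Conjecture~\ref{conj:ball}, including its equality statement, is true for all $1<q<\infty$ and all $m\ge n\ge1$.
\end{restatable}

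The argument of \cite{FMMN} for $p=2$ uses the reverse Brascamp--Lieb inequality and the fact that $Z\oplus_2-Z$ is an ellipsoid. We instead reduce every exponent to $p=\infty$. After a dilation, a nonzero generating measure $\mu$ is a probability measure. Let $U_1,U_2,\dots$ have law $\mu$, let $\tau_1,\tau_2,\dots$ be standard exponential variables, all independent, and set
\begin{equation}\label{eq:X}
R_k=(\tau_1+\dots+\tau_k)^{-1/p},\qquad X_\mu=\conv\{0,R_1U_1,R_2U_2,\dots\}.
\end{equation}
Almost surely $R_k\to0$, so $X_\mu$ is compact.

\begin{restatable}{theorem}{FormulaThm}\label{thm:formula}
Let $1<p<\infty$, and let $Z\subset\R^n$ be the asymmetric $L_p$-zonoid generated by a probability measure $\mu$. For every $t\ge0$,
\[
\E\,|\conv(X_\mu,-tX_\mu)|=\gamma_{n,p}\,|Z\oplus_p-tZ|,\qquad\text{where}\quad\gamma_{n,p}=\frac{q^n}{n!}\,\Gamma\Big(1+\frac nq\Big).
\]
In particular, $\E|X_\mu|=\gamma_{n,p}|Z|$.
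\end{restatable}

Both sets inside the convex hull come from the same sample, so the inequality for $p=\infty$ can be applied before taking expectations.

\subsection{Unconditional bodies}
A convex body $K\subset\R^m$ is unconditional if it is invariant under all changes of signs of the coordinates. We write $K_+=K\cap\R^m_+$.

\begin{conj}[\cite{FMMN}]\label{conj:uncond}
Every unconditional convex body $K\subset\R^m$ and every $n$-dimensional subspace $E\subset\R^m$ satisfy $|P_EK|\le2^n|P_EK_+|$.
\end{conj}

This is an identity for $n=m$, and it was proved for $n=m-1$ and $n=1$ in \cite[Propositions 3 and 4]{FMMN}. These turn out to be the only valid cases.

\begin{restatable}{theorem}{CounterThm}\label{thm:counter}
If $2\le n\le m-2$, there are an unconditional convex body $K\subset\R^m$ and an $n$-dimensional subspace $E$ with $|P_EK|=\frac54\,2^n|P_EK_+|$.
\end{restatable}

Let $c_n$ be the supremum of $|P_EK|/|P_EK_+|$ over all $m\ge n$ and all $K$ and $E$ as in Conjecture~\ref{conj:uncond}.

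\begin{restatable}{theorem}{ConstThm}\label{thm:const}
We have $c_2=16/3$. Moreover, $c_n\le\binom{2n}n$ for all $n$, and
\[
\liminf_{n\to\infty}c_n^{1/n}\ge(3+\sqrt5)\,e^{(\sqrt5-3)/2}>3.57.
\]
\end{restatable}

We do not determine $c_n$ for $n\ge3$. Our last result shows that the constant $2^n$ is restored by averaging over the orthants, for each fixed $E$. Its consequence for the intrinsic volume $V_n$ was obtained in \cite[Proposition 6]{FMMN} under the additional hypotheses that $K$ is a zonoid and is invariant under permutations of the coordinates.

\begin{restatable}{theorem}{AverageThm}\label{thm:average}
Let $K\subset\R^m$ be an unconditional convex body and let $1\le n\le m$. For every $n$-dimensional subspace $E$,
\[
|P_EK|\le2^n\cdot\frac1{2^m}\sum_{\sigma\in\{-1,1\}^m}|P_E(\diag(\sigma)K_+)|.
\]
Consequently, $V_n(K)\le2^nV_n(K_+)$. For $n<m$, the last inequality is an equality if and only if $K$ is a box $\prod_{i=1}^m[-a_i,a_i]$.
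\end{restatable}

Section~\ref{sec:pre} lists the known results that we use. Section~\ref{sec:zonoids} contains the proofs of Theorems~\ref{thm:formula}, \ref{thm:main} and~\ref{thm:ball}, in this order. Section~\ref{sec:uncond}, which is independent of it, treats unconditional bodies.

\subsection{Related literature}
The points $R_kU_k$ form the Poisson process behind the LePage representation of stable laws; see \cite{DMZ}. The closest predecessor of Theorem~\ref{thm:formula} is due to Kabluchko, Marynych, Temesvari and Th\"ale \cite[Sections 2.4.3 and 2.4.5]{KMTT}. For the rotation invariant process they computed the expected volume of the convex hull, and they showed that passing to the symmetric convex hull has the same effect on it as doubling the intensity. This amounts to Theorem~\ref{thm:formula} for Euclidean balls and $t\in\{0,1\}$. Like them, we compute the expectation facet by facet. A different link between $L_p$-zonoids and expected volumes, through convex hulls of symmetric stable L\'evy processes, was found by Molchanov and Wespi \cite{MW}. The equivalence of Conjectures~\ref{conj:zonoid} and~\ref{conj:ball} for finite sums of segments is from \cite{FMMN}.

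\section{Preliminaries}\label{sec:pre}
Our general reference is \cite{S}. We write $[m]=\{1,\dots,m\}$, and volumes of subsets of a subspace are taken in that subspace. If $T:\R^m\to\R^n$ is linear and onto, then $T=T|_E\circ P_E$ with $E=(\ker T)^\perp$. Ratios of volumes of images under $T$ and under $P_E$ therefore agree, and we pass freely between the two.

The gauge $\|x\|_K=\inf\{\lambda>0:x\in\lambda K\}$ of a convex body $K\subset\R^n$ containing the origin takes values in $[0,\infty]$. The Legendre transform of $h_K^p/p$ is $\|\cdot\|_K^q/q$, and
\begin{equation}\label{eq:gauge}
\int_{\R^n}e^{-\|x\|_K^q}\,dx=\Gamma\Big(1+\frac nq\Big)|K|.
\end{equation}

The next theorem is due to Rogers and Shephard \cite{RS-58} for $t=1$, and to Artstein-Avidan, Einhorn, Florentin and Ostrover \cite[Theorem 1.5 and the appendix]{AEFO} in general.

\begin{theorem}[\cite{RS-58,AEFO}]\label{thm:AEFO}
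If $K\subset\R^n$ is a convex body containing the origin and $t>0$, then $|\conv(K,-tK)|\le(1+t)^n|K|$. Equality holds if and only if $K$ is a simplex with a vertex at the origin.
\end{theorem}

If $K$ is lower dimensional and contains the origin, both sides vanish. Section~\ref{sec:uncond} uses three more classical facts.
\begin{enumerate}
\item[(a)] For bounded families of points $x_\alpha\in\R^n$ and numbers $b_\alpha$, and for $v\in\R^n$, the volume of the shadow system $\conv\{x_\alpha+sb_\alpha v\}_\alpha$ is convex in $s$ \cite{RS-58-2}.
\item[(b)] Every planar convex body $L$ contains a triangle of area at least $\frac{3\sqrt3}{4\pi}|L|$ \cite{Sas}.
\item[(c)] An origin-symmetric convex body in dimension at least two is determined, among such bodies, by the volumes of its hyperplane projections (Aleksandrov; see \cite[Theorem 3.3.6]{G}).
\end{enumerate}

\section{Inequalities for asymmetric \texorpdfstring{$L_p$}{Lp}-zonoids}\label{sec:zonoids}

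\subsection{Volumes as expectations}
We start with finite sums of segments.

\begin{lemma}\label{lem:finite}
Let $1<p<\infty$, let $v_1,\dots,v_m$ be nonzero vectors spanning $\R^n$, and let $\eta_1,\dots,\eta_m$ be independent with $\mathbb P(\eta_i>s)=e^{-s^p}$ for $s\ge0$. Set
\[
Z=[0,v_1]\oplus_p\dots\oplus_p[0,v_m],\qquad X=\conv\{0,v_1/\eta_1,\dots,v_m/\eta_m\}.
\]
Then $\E|\conv(X,-tX)|=\gamma_{n,p}|Z\oplus_p-tZ|$ for every $t\ge0$.
\end{lemma}

\begin{proof}
Put $M=Z\oplus_p-tZ$ and $\rho_i(y)=\max\{\langle v_i,y\rangle,\langle-tv_i,y\rangle\}\ge0$. At most one of the two numbers in this maximum is positive. Hence
\[
\phi(y):=h_M(y)^p=\sum_{i=1}^m\big(\langle v_i,y\rangle_+^p+\langle-tv_i,y\rangle_+^p\big)=\sum_{i=1}^m\rho_i(y)^p.
\]
By a \emph{frame} we mean a linearly independent family $w=(w_i)_{i\in I}$, where $I\subset[m]$ has $n$ elements and $w_i\in\{v_i,-tv_i\}$. For $s\in(0,\infty)^I$, let $y_w(s)$ be the solution of $\langle w_i,y\rangle=s_i$, $i\in I$. Note that $\rho_i(y_w(s))=s_i$ for $i\in I$. We express both sides of the claimed identity through the sum over all frames
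\[
\Sigma=\sum_w|\det w|\int_{(0,\infty)^I}e^{-\phi(y_w(s))}\prod_{i\in I}s_i^{p-2}\,ds.
\]

We first compute $|M|$. The function $\phi$ is convex and $C^1$. Let $F=\nabla\phi/p$ and $\psi=\|\cdot\|_M^q/q$. By Legendre duality, $x=F(y)$ if and only if $y\in\partial\psi(x)$. In that case, Euler's identity gives $\psi(x)=\langle x,y\rangle-\phi(y)/p=\phi(y)/q$, that is,
\[
\|F(y)\|_M^q=\phi(y).
\]
The convex function $\psi$ is differentiable at almost every point where it is finite, so almost every such point has exactly one preimage under $F$. The signs of the numbers $\langle v_i,y\rangle$ partition $\R^n$ into finitely many relatively open cones, and the restriction of $F$ to each of them is smooth. In particular, the cones of dimension less than $n$ have images of measure zero. By \eqref{eq:gauge} and the area formula on the open cones,
\[
\Gamma\Big(1+\frac nq\Big)|M|=\int_{\R^n}e^{-\phi(y)}\det DF(y)\,dy.
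\]
On the open cones,
\[
DF(y)=(p-1)\sum_{i=1}^m\ \sum_{\substack{z\in\{v_i,-tv_i\}\\ \langle z,y\rangle>0}}\langle z,y\rangle^{p-2}\,z\otimes z.
\]
The inner sum has at most one term, so the Cauchy--Binet formula yields
\[
\det DF(y)=(p-1)^n\sum_w(\det w)^2\prod_{i\in I}\langle w_i,y\rangle^{p-2},
\]
where $w$ runs over the frames with $\langle w_i,y\rangle>0$ for all $i\in I$. In the term indexed by $w$ we substitute $y=y_w(s)$, for which $dy=ds/|\det w|$. This gives
\begin{equation}\label{eq:side1}
\Gamma\Big(1+\frac nq\Big)|M|=(p-1)^n\,\Sigma.
\end{equation}

We now turn to the polytope $Y=\conv(X,-tX)$, which is the convex hull of the origin and the points $v_i/\eta_i$ and $-tv_i/\eta_i$. Write $\eta_I=(\eta_i)_{i\in I}$, and call a frame $w$ \emph{active} if
\begin{equation}\label{eq:active}
\rho_j(y_w(\eta_I))<\eta_j\qquad\text{for all }j\notin I.
\end{equation}
In this case the hyperplane $\langle\,\cdot\,,y_w(\eta_I)\rangle=1$ supports $Y$. Among the listed points it contains only $w_i/\eta_i$, $i\in I$, so these are the vertices of a facet. Conversely, a facet not containing the origin contains $n$ linearly independent listed points. Their indices are distinct, so they define a frame, which satisfies \eqref{eq:active} with weak inequalities. Almost surely these inequalities are strict, because $\eta_j$ has a density and is independent of $\eta_I$.

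Thus, almost surely, the active frames are in bijection with the facets of $Y$ not containing the origin. Decomposing $Y$ into the pyramids over these facets with apex at the origin, we get
\[
n!\,|Y|=\sum_{w\text{ active}}|\det w|\prod_{i\in I}\eta_i^{-1}.
\]
Given $\eta_I=s$, the event \eqref{eq:active} has probability $\prod_{j\notin I}e^{-\rho_j(y_w(s))^p}$, and $\eta_I$ has density $\prod_{i\in I}ps_i^{p-1}e^{-s_i^p}$. The exponential factors multiply to $e^{-\phi(y_w(s))}$. Therefore
\begin{equation}\label{eq:side2}
n!\,\E|Y|=p^n\,\Sigma.
\end{equation}
Since $p/(p-1)=q$, the lemma follows from \eqref{eq:side1} and \eqref{eq:side2}.
\end{proof}

\FormulaThm*

\begin{proof}
Suppose first that $\mu=\sum_{i=1}^m\alpha_i\delta_{u_i}$, with distinct $u_i$ and $\alpha_i>0$. If the $u_i$ do not span $\R^n$, both sides vanish, so assume that they do. The times $\tau_1+\dots+\tau_k$ form a Poisson process of rate one. By the colouring theorem \cite[Section 5.1]{Ki}, the times with $U_k=u_i$ form a Poisson process of rate $\alpha_i$, and these $m$ processes are independent. Their first points can therefore be written as $\eta_i^p/\alpha_i$, with $\eta_i$ as in Lemma~\ref{lem:finite}. Only the first points contribute to $X_\mu$. Hence $X_\mu$ and $Z$ are the sets of Lemma~\ref{lem:finite} for $v_i=\alpha_i^{1/p}u_i$, and the formula holds.

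For general $\mu$, choose Borel maps $g_j:\s^{n-1}\to\s^{n-1}$ with finite range and $\|g_j(u)-u\|_2\le1/j$. Let $Z_j$ be generated by the law of $g_j(U_1)$, and define $X_j$ by \eqref{eq:X} with $g_j(U_k)$ in place of $U_k$. Then $Z_j\to Z$ by \eqref{eq:zonoid}, and the Hausdorff distance between $X_j$ and $X_\mu$ is at most $R_1/j$. Volume is continuous on compact convex sets, so it remains to find an integrable bound for $|\conv(X_j,-tX_j)|$ that does not depend on $j$.

If this volume is nonzero, choose $x_1,\dots,x_n$ among the points $R_kg_j(U_k)$ so that $|\det(x_1,\dots,x_n)|$ is maximal. By Cramer's rule, $X_j\subset\sum_i[-x_i,x_i]$. Since $R_k$ is decreasing and $R_k\le\tau_k^{-1/p}$, Hadamard's inequality gives
\[
|\conv(X_j,-tX_j)|\le2^n(1+t)^nR_1\cdots R_n\le2^n(1+t)^n(\tau_1\cdots\tau_n)^{-1/p}.
\]
The right-hand side is integrable because $p>1$, and dominated convergence finishes the proof.
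\end{proof}

\subsection{The case \texorpdfstring{$1<p<\infty$}{1<p<infinity}}

\MainThm*

\begin{proof}
If $Z$ lies in a hyperplane, both sides vanish. Otherwise, let $\mu$ be any generating measure of $Z$. Its support spans $\R^n$, and by scaling we may assume that it is a probability measure. For a compact convex set $K$ containing the origin, put
\[
\Delta(K)=(1+t)^n|K|-|\conv(K,-tK)|.
\]
This functional is continuous, and it is nonnegative by Theorem~\ref{thm:AEFO}. Theorem~\ref{thm:formula}, applied with the weights $0$ and $t$, gives
\begin{equation}\label{eq:deficit}
(1+t)^n|Z|-|Z\oplus_p-tZ|=\gamma_{n,p}^{-1}\,\E\,\Delta(X_\mu)\ge0.
\end{equation}

If $Z$ is a nonsingular linear image of $B_q^n\cap\R^n_+$, then Lemma~\ref{lem:finite} applies with $m=n$. The random set in that lemma is a simplex with a vertex at the origin, so equality holds by Theorem~\ref{thm:AEFO}.

Suppose now that $\supp\mu$ has more than $n$ points. Choose distinct $u_1,\dots,u_{n+1}\in\supp\mu$ spanning $\R^n$, and let $Q=\conv\{0,u_1,\dots,u_{n+1}\}$. The $u_k$ lie on the unit sphere, so all of them are vertices of $Q$. Thus $Q$ is not a simplex with a vertex at the origin, and $\Delta(Q)>0$. Pick $\delta>0$ such that $\Delta$ is positive within Hausdorff distance $2\delta$ of $Q$. The event
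\[
\|U_k-u_k\|_2<\delta\ \text{ and }\ |R_k-1|<\delta\quad(1\le k\le n+1),\qquad R_{n+2}<\delta
\]
has positive probability, and on it $X_\mu$ is within distance $2\delta$ of $Q$. Hence \eqref{eq:deficit} is strict.

Equality therefore forces $\mu=\sum_{i=1}^n\alpha_i\delta_{u_i}$ with $\alpha_i>0$ and linearly independent $u_i$. Then $Z$ is the image of $B_q^n\cap\R^n_+$ under the map $e_i\mapsto\alpha_i^{1/p}u_i$. As $\mu$ was an arbitrary generating measure, the last assertion follows as well.
\end{proof}

\subsection{Projections of \texorpdfstring{$\ell_q$}{lq}-balls}

\BallThm*

\begin{proof}
Let $v_i=P_Ee_i$ and $Z=P_E(B_q^m\cap\R^m_+)$. For $y\in E$ we have $y_i=\langle y,v_i\rangle$, so
\[
h_Z(y)^p=\sum_{i=1}^m\langle y,v_i\rangle_+^p,\qquad h_{P_EB_q^m}(y)^p=\sum_{i=1}^m|\langle y,v_i\rangle|^p.
\]
Thus $Z$ is a full-dimensional asymmetric $L_p$-zonoid in $E$, and $P_EB_q^m=Z\oplus_p-Z$. Theorem~\ref{thm:main} gives the inequality, with equality if and only if the nonzero $v_i$ lie on exactly $n$ rays.

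Suppose that these rays are spanned by $u_1,\dots,u_n$. Write $v_i=\alpha_iu_j$ with $\alpha_i>0$ for $i\in I_j$, where $I_1,\dots,I_n$ partition $\{i:v_i\ne0\}$, and put $w_j=\sum_{i\in I_j}\alpha_ie_i$. Every $y\in E$ equals $\sum_i\langle y,v_i\rangle e_i=\sum_j\langle y,u_j\rangle w_j$. Comparing dimensions, $E$ is spanned by $w_1,\dots,w_n$. Conversely, let $E$ be spanned by unit vectors $w_1,\dots,w_n\in\R^m_+$ with disjoint supports. Then each $v_i=\sum_j\langle e_i,w_j\rangle w_j$ is a nonnegative multiple of one of them.
\end{proof}

\begin{remark}
For $q=1$ the inequality is contained in \eqref{eq:RS}, but there are further equality cases. For instance, the vectors $e_1$, $e_2$, $(e_1+e_2)/2$ lie on three rays, while their convex hull with the origin is a triangle with a vertex at the origin.
\end{remark}

\section{Unconditional bodies}\label{sec:uncond}

\subsection{A counterexample to Conjecture~\ref{conj:uncond}}

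\CounterThm*

\begin{proof}
Let $K=B_1^2\times B_1^2$, and let $T:\R^4\to\R^2$ have the columns
\[
(1,0),\quad(0,1),\quad(-1,0),\quad(-1,1).
\]
With $S=\conv\{0,e_1,e_2\}$ we have $TK_+=S+(S-e_1)=2S-e_1$, which has area $2$. The set $\conv\{\pm v,\pm w\}$ is a translate of $[0,v+w]+[0,v-w]$. Hence $TK$ is a translate of the zonotope generated by
\[
(1,1),\quad(1,-1),\quad(-2,1),\quad(0,-1).
\]
Its area is the sum of the absolute determinants of all pairs of generators, which is $2+3+1+1+1+2=10$. So $|TK|=5|TK_+|$. For general $m$ and $n$, use the body $K\times[-1,1]^{m-4}$ and the map $x\mapsto(T(x_1,\dots,x_4),x_5,\dots,x_{n+2})$. The ratio becomes $5\cdot2^{n-2}$.
\end{proof}

\subsection{The best constant}
For a convex body $L\subset\R^n$ containing the origin, define
\[
D(L)=\{a-b:\ a,\,b,\,a+b\in L\}.
\]
This is a convex body with $L\subset D(L)\subset L-L$.

\begin{lemma}\label{lem:D}
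We have $c_n=\sup|D(L)|/|L|$, where $L$ runs over the convex bodies in $\R^n$ containing the origin.
\end{lemma}

\begin{proof}
Let $K$ be unconditional and $x\in K$. The positive part of $x$, its negative part and their sum all belong to $K_+$. Hence $TK\subset D(TK_+)$ for every surjective linear map $T$, which proves one inequality.

Conversely, take points $a_j,b_j$, $j\in[N]$, with $a_j,b_j,a_j+b_j\in L$. Define
\[
K=\Big\{x\in\R^{2N}:\sum_{j=1}^N\max(|x_{2j-1}|,|x_{2j}|)\le1\Big\},\qquad Te_{2j-1}=a_j,\quad Te_{2j}=b_j.
\]
Then $TK_+=\conv\{0,a_j,b_j,a_j+b_j:j\in[N]\}\subset L$, while $TK$ contains all the points $a_j-b_j$. Their convex hull can be made to have volume arbitrarily close to $|D(L)|$.
\end{proof}

\begin{lemma}\label{lem:plane}
Every convex body $L\subset\R^2$ containing the origin satisfies $|D(L)|\le\frac{16}3|L|$.
\end{lemma}

\begin{proof}
We first bound $|L-L|$, which is enough when $L$ is far from a triangle. Otherwise we find six corners of $L-L$ that $D(L)$ misses.

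Let $S=\conv\{z^1,z^2,z^3\}$ be a triangle of maximal area in $L$, and normalize area so that $|S|=1$. In this proof, $x_1,x_2,x_3$ denote the barycentric coordinates of a point $x$ with respect to $S$. For a difference $d=x-y$ we put $d_i=x_i-y_i$, so that $d_1+d_2+d_3=0$. The indices $i,j,k$ are always distinct. The area element is $2\,dx_j\,dx_k$, which is Lebesgue measure in the coordinates $(x_k,x_i-x_j)$.

By maximality, $|x_i|\le1$ on $L$. On the cap $L_i=L\cap\{x_i\le0\}$, the other two coordinates therefore lie in $[0,1]$, and the three caps have disjoint interiors. Set
\[
\eps_i=-\min_{x\in L}x_i\in[0,1],\quad\eps=\sum_i\eps_i,\quad\omega=\sum_{i<j}\eps_i\eps_j,\quad A=\sum_i|L_i|.
\]
Then $|L|=1+A$. The cap $L_i$ contains a triangle of area $\eps_i$ with base $[z^j,z^k]$, so $\eps\le A$.

\smallskip\noindent\emph{Step 1: the difference body.}
We have $L\subset H=\{x:-\eps_i\le x_i\le1\text{ for all }i\}$ and $H-H\subset\{d:|d_i|\le1+\eps_i\text{ for all }i\}$. Each of these two hexagons is a triangle with three disjoint corners removed, which gives
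\[
|H|=4-\sum_i(1-\eps_i)^2,\qquad|H-H|\le(3+\eps)^2-\sum_i(1+\eps-2\eps_i)^2.
\]
By monotonicity of mixed areas, $|L-L|-2|L|\le|H-H|-2|H|\le4+4\omega$. Hence
\begin{equation}\label{eq:diff}
|L-L|\le6+2A+4\omega.
\end{equation}
If $1+6\omega\le5\eps$, the right-hand side is at most $\frac{16}3(1+A)$, and we are done. Otherwise $5\eps<1+6\omega\le1+2\eps^2$, which excludes $\eps\in[1,2]$. Fact (b) gives $\eps\le A<2$. So from now on
\begin{equation}\label{eq:small}
5\eps<1+6\omega\qquad\text{and}\qquad\eps<1.
\end{equation}

\smallskip\noindent\emph{Step 2: the missing corners.}
Let $o_1,o_2,o_3$ be the coordinates of the origin. Since $\sum_k(o_k-\eps_k)=1-\eps>0$, we can choose numbers $0\le r_k\le(o_k-\eps_k)_+$ with $r_1+r_2+r_3=1-\eps$. The $k$th coordinate of the point $a+b$ is $a_k+b_k-o_k$. Therefore
\begin{equation}\label{eq:sum}
a_k+b_k\ge r_k\qquad\text{if }a+b\in L\text{ and }r_k>0.
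\end{equation}
For $s\in[0,1]$, define
\[
f_{jk}(s)=\max\{-x_j:x\in L,\ x_k=s\},\quad g_{jk}(s)=2f_{jk}(s)-s,\quad G_{jk}(s)=\max_{[s,1]}g_{jk}.
\]
The function $f_{jk}$ is continuous and concave, with $f_{jk}(0)=0$ and $0\le f_{jk}\le\eps_j$. The maximum of $x_i-x_j$ on $L\cap\{x_k=s\}$ is $1+g_{jk}(s)$. If $g_{jk}$ is maximal at $s^*$, then $G_{jk}=g_{jk}$ on $[s^*,1]$, and concavity on $[0,s^*]$ gives
\begin{equation}\label{eq:G}
\int_0^1(G_{jk}-g_{jk})\le\frac{s^*g_{jk}(s^*)}2\le\frac{s^*(2\eps_j-s^*)}2\le\frac{\eps_j^2}2.
\end{equation}
For each ordered pair $(i,j)$ and $|s|<r_k$, put
\[
\Psi_{ij}(s)=2+G_{jk}\Big(\frac{r_k+s}2\Big)+G_{ik}\Big(\frac{r_k-s}2\Big),\qquad
\Phi_{ij}(s)=2+g_{jk}(s_+)+g_{ik}((-s)_+),
\]
and let
\[
\Omega_{ij}=\{d:\ |d_k|<r_k,\ \ \Psi_{ij}(d_k)<d_i-d_j\le\Phi_{ij}(d_k)\}.
\]

These six sets are pairwise disjoint. Indeed, $\Psi_{ij}\ge2-r_k$, so on $\Omega_{ij}$ we have $d_i>1-r_k\ge r_i$ and $d_j<r_k-1\le-r_j$, while $|d_k|<r_k$.

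They lie in $L-L$. The point with $d_k=s$ and $d_i-d_j=0$ belongs to $S-S$. The point with $d_k=s$ and $d_i-d_j=\Phi_{ij}(s)$ belongs to $L-z^j$ if $s\ge0$, and to $z^i-L$ if $s\le0$. Every point of $\Omega_{ij}$ lies between two such points.

They do not meet $D(L)$. Suppose that $a,b,a+b\in L$ and that $d=a-b$ has $d_k=s$ with $|s|<r_k$. By \eqref{eq:sum}, $a_k\ge(r_k+s)/2$ and $b_k\ge(r_k-s)/2$. Hence $d_i-d_j\le2+g_{jk}(a_k)+g_{ik}(b_k)\le\Psi_{ij}(s)$.

Integrating $\Phi_{ij}-\Psi_{ij}$ and using \eqref{eq:G}, we find
\begin{align*}
|\Omega_{ij}|&\ge\int_0^{r_k}(g_{jk}+g_{ik})-2\int_0^{r_k}(G_{jk}+G_{ik})\\
&\ge r_k^2-2\int_0^{r_k}(f_{jk}+f_{ik})-\eps_i^2-\eps_j^2.
\end{align*}
Here $2\int_0^{r_k}f_{jk}=|L_j\cap\{x_k\le r_k\}|$. On $L_j$ we have $x_i+x_k\ge1\ge r_i+r_k$, so the parts of $L_j$ where $x_k\le r_k$ and where $x_i\le r_i$ overlap in a null set. Let $B_j=|L_j\cap\{x_i>r_i,\ x_k>r_k\}|$ be the area of the remaining part, and let $B=\sum_jB_j$. Summing over the six pairs gives
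\[
|L-L|-|D(L)|\ge2\sum_kr_k^2-2(A-B)-4(\eps^2-2\omega).
\]
Write $r_k=\frac{1-\eps}3+\delta_k$ and $W=\sum_k\delta_k^2$, so that $\sum_kr_k^2=\frac13(1-\eps)^2+W$. Together with \eqref{eq:diff}, this yields
\[
|D(L)|\le\frac{16}3+4A+\frac43\eps+\frac{10}3\eps^2-4\omega-2(B+W).
\]
By \eqref{eq:small}, $\frac{10}3\eps^2\le\frac23\eps(1+6\omega)\le\frac23\eps+4\omega$. Since $\eps\le A$, we conclude that
\begin{equation}\label{eq:almost}
|D(L)|\le\frac{16}3|L|+2\Big(\frac\eps3-B-W\Big).
\end{equation}

\smallskip\noindent\emph{Step 3: the middle parts of the caps.}
It remains to show that $B+W\ge\eps/3$, and we may assume $\eps>0$. Fix $j$ with $\eps_j>0$, and consider a triangle of area $\eps_j$ in $L_j$ with base $[z^i,z^k]$. The coordinate $x_i$ takes the values $0,\theta,1$ at its vertices, for some $\theta\in[0,1]$. Since $x_k\ge1-x_i$ on $L_j$, the part of this triangle where $r_i<x_i<1-r_k$ is counted in $B_j$. Its proportion of the triangle is
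\[
\frac{(1-r_i)^2-r_k^2}{1-\theta},\qquad1-\frac{r_i^2}\theta-\frac{r_k^2}{1-\theta},\qquad\text{or}\qquad\frac{(1-r_k)^2-r_i^2}\theta,
\]
according as $\theta\le r_i$, $r_i<\theta<1-r_k$, or $\theta\ge1-r_k$. With $\ell=1-r_i-r_k\in(0,1]$, the proportion is in each case at least $\ell(1-|r_i-r_k|)\ge\ell-|r_i-r_k|$. Now $\ell=\frac13+\frac23\eps+\delta_j$, and the arithmetic--geometric mean inequality gives
\[
\frac W\eps=\frac{3\delta_j^2}{2\eps}+\frac{(r_i-r_k)^2}{2\eps}\ge|\delta_j|-\frac\eps6+|r_i-r_k|-\frac\eps2.
\]
Hence $B_j\ge\eps_j(\frac13-\frac W\eps)$, which also holds when $\eps_j=0$. Summing over $j$ gives $B+W\ge\eps/3$, and \eqref{eq:almost} completes the proof.
\end{proof}

\ConstThm*

\begin{proof}
The upper bounds follow from Lemma~\ref{lem:D}, combined with Lemma~\ref{lem:plane} for $n=2$ and with \eqref{eq:RS} in general.

To see that $c_2\ge16/3$, take $K=B_1^2\times B_1^2\times B_1^2$, and add the columns $(0,-1)$ and $(1,-1)$ to the map $T$ in the proof of Theorem~\ref{thm:counter}. Then $TK_+=3\conv\{0,e_1,e_2\}-e_1-e_2$ has area $9/2$. The zonotope $TK$ gains the generators $(1,-2)$ and $(-1,0)$, which add $8$ and then $6$ to its area. Thus $|TK|=24=\frac{16}3|TK_+|$.

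For the asymptotic bound, fix $0<\delta<1$ and consider the simplex
\[
L=\Big\{x\in\R^n:x_i\ge-1\text{ for all }i,\ \sum_ix_i\le\delta n\Big\}.
\]
Its volume is $(1+\delta)^nn^n/n!\le(1+\delta)^ne^n$. For $d\in\R^n$, define $z=z(d)$ by $z_i=(|d_i|-1)_+-1$. Let $\Omega$ be the set of all $d$ with $|\sum_id_i|\le\delta n$ and $|\sum_iz_i|\le\delta n$. For $d\in\Omega$, the points $a=(z+d)/2$, $b=(z-d)/2$ and $a+b=z$ lie in $L$. Hence $\Omega\subset D(L)$.

Let $\beta=(\sqrt5-1)/2$, and let the $d_i$ be independent with density $e^{-\beta(|s|-1)_+}/(2+2/\beta)$. Then $\E d_i=0$ and $\E z_i=(\beta^2+\beta)^{-1}-1=0$. By the law of large numbers, $\Omega$ has probability at least $1/2$ for large $n$. On $\Omega$ the joint density is at most $(2+2/\beta)^{-n}e^{-\beta(1-\delta)n}$. By Lemma~\ref{lem:D}, for large $n$,
\[
c_n\ge\frac{|\Omega|}{|L|}\ge\frac12\left(\frac{(2+2/\beta)\,e^{\beta(1-\delta)-1}}{1+\delta}\right)^n.
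\]
Since $2+2/\beta=3+\sqrt5$, the claim follows by letting $n\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{An average version of Conjecture~\ref{conj:uncond}}

\AverageThm*

\begin{proof}
Let $T:\R^m\to\R^n$ be linear. Cut a compact convex set $C\ni0$ by a coordinate hyperplane into the parts $C^+$ and $C^-$, with intersection $C^0$. By convexity, $TC^+\cap TC^-=TC^0$, so $|TC^+|+|TC^-|=|TC|+|TC^0|$. Applying this to each coordinate in turn gives
\[
\sum_{\sigma\in\{-1,1\}^m}|T(\diag(\sigma)K_+)|=\sum_{I\subset[m]}|TK_I|,
\]
where $K_I$ is the intersection of $K$ with $\R^I=\operatorname{span}\{e_i:i\in I\}$. Since $K$ is unconditional, $K_I$ is also its projection onto $\R^I$. The right-hand side is therefore the sum over $\lambda\in\{0,1\}^m$ of
\[
F_T(\lambda)=|T\diag(\lambda)K|.
\]
The function $F_T$ is positively homogeneous of degree $n$. When only $\lambda_i$ varies, the sets $T\diag(\lambda)K$ form a shadow system along $Te_i$, so $F_T$ is convex in each variable by fact (a). Using this once for each variable, we obtain
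\begin{equation}\label{eq:jensen}
2^{-n}|TK|=F_T\big(\tfrac12,\dots,\tfrac12\big)\le2^{-m}\sum_{\lambda\in\{0,1\}^m}F_T(\lambda).
\end{equation}
This is the first assertion. By Kubota's formula, $V_n(K)$ is a constant multiple of the mean of $|P_EK|$ over all $E$. The sets $\diag(\sigma)K_+$ are congruent, so $V_n(K)\le2^nV_n(K_+)$.

If $K$ is a box, then $K_+$ is a translate of $K/2$, and equality holds. Conversely, assume that $n<m$ and $V_n(K)=2^nV_n(K_+)$. By continuity in $E$, equality holds in \eqref{eq:jensen} for every $T$. The variables may be treated in any order, so $F_T$ is affine in $\lambda_i\in[0,1]$ when the other variables equal $1/2$. Rescaling the columns of $T$, we see that $F_T$ is affine in each variable on all of $\R^m_+$. Being homogeneous of degree $n$, it is a combination of the monomials $\prod_{i\in I}\lambda_i$ with $\#I=n$. Therefore
\begin{equation}\label{eq:multi}
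|TK|=\sum_{\#I=n}|TK_I|\qquad\text{for every }T.
\end{equation}
Let $J\subset[m]$ have $n+1$ elements, and let $u\in\R^J$ be a unit vector. For the projection onto $\R^J\cap u^\perp$, identity \eqref{eq:multi} reads
\[
|P_{u^\perp}K_J|=\sum_{j\in J}|u_j|\,|K_{J\setminus\{j\}}|.
\]
The centered coordinate box in $\R^J$ whose facets have the volumes $|K_{J\setminus\{j\}}|$ has the same projection volumes. By fact (c), $K_J$ is this box. Let $Q$ be the smallest coordinate box containing $K$. We have shown that $K_J=Q_J$ for all such $J$, and hence $K_I=Q_I$ whenever $\#I=n$. Since \eqref{eq:multi} also holds for $Q$, we get $|P_EK|=|P_EQ|$ for every $E$. Together with $K\subset Q$, this gives $P_EK=P_EQ$ for every $E$, so $K=Q$.
\end{proof}

\begin{remark}
The proof of \cite[Proposition 6]{FMMN} rests on the inequality $\sum_iV_n(P_{e_i^\perp}K)\ge(m-n)V_n(K)$. It was proved for zonoids in \cite{CG} and is quoted in \cite{FMMN} as a conjecture for general convex bodies. The convexity used above proves it for every convex body $K\subset\R^m$. Indeed, $F(\lambda)=V_n(\diag(\lambda)K)$ is locally Lipschitz, positively homogeneous of degree $n$, and convex in each variable. At every point of differentiability, Euler's identity gives
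\[
\sum_{i=1}^mF(\lambda-\lambda_ie_i)\ge\sum_{i=1}^m\big(F(\lambda)-\lambda_i\partial_iF(\lambda)\big)=(m-n)F(\lambda).
\]
Such points are dense, so the inequality between the outer terms also holds at $\lambda=(1,\dots,1)$.
\end{remark}

Both lower bounds in Theorem~\ref{thm:const} come from simplices with centroid at or near the origin. This suggests the following statement, which we have proved only for $n=2$.

\begin{conj}
For every $n\ge2$, the supremum in Lemma~\ref{lem:D} is attained by a simplex with centroid at the origin.
\end{conj}

\end{document}
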